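\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Reconstruction of nilpotent algebras]{Nilpotent algebras, their reconstruction, and Malcev correspondence for abstract quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent algebras, derived operations, quasigroups, supernilpotent loops, Malcev and Lazard correspondences}
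\subjclass[2020]{17A30, 20N05, 08A40}

\begin{abstract}
We decide when the operations of a nilpotent algebra can be derived from given polynomial operations. The algebra and its commutative ground ring are arbitrary. Beyond the linear level, the only obstructions come from algebras of dimensions 2 and 3. We then prove a Malcev--Lazard correspondence for all supernilpotent loops with operators, in particular for quasigroups with an idempotent, in which the primes up to the class are invertible. None of these primes can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our algebras are nonassociative, and their scalars form a commutative ring $R$ with $1$. A polynomial
\begin{equation}\label{eCirc}
a\circ b=a+b+kab+lba+ma^2+nb^2+(\text{terms of degree}\ge3)
\end{equation}
makes a nilpotent algebra $A$ a quasigroup $Q(A)$. Bahturin and Olshanskii \cite[Theorem 2.4]{BO} treated the case where $R$ is a field with at least three elements. They proved that $a+b$ and $ab$ are derived from $\circ$ and the scalars, on all nilpotent algebras at once, exactly when $k\ne l$ and $(k+l,m,n)\ne(0,0,0)$. For rational anticommutative algebras they could do without the scalars \cite[Theorem 2.7]{BO}.

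The first part of the present paper (Sections \ref{sPre} and \ref{sRec}) gives a necessary and sufficient condition for each individual algebra, over any commutative ring (Theorem \ref{tCirc}). We also find when the scalars are superfluous. For instance, over $\Q$ or over $\F_p$ with $p$ odd, the abstract quasigroup $Q(A)$ determines $A$ for all nilpotent $A$ if and only if $k\ne l$ and $(m,n)\ne(0,0)$. The operation $\circ$ may be replaced by any set of polynomials whose linear parts generate all linear forms (Theorem \ref{tSigma}). Behind these results is a principle valid in any signature (Theorem \ref{tCrit}): a set of operations that suffices for the abelian members of a supernilpotent variety suffices for the whole variety, unless it makes some nonabelian member look abelian.

The classical correspondence of Malcev \cite{M} and Lazard \cite{L1} does more than recover a given algebra, since it attaches an algebra to an abstract group. In the second part (Section \ref{sCor}) we do this for quasigroups. A supernilpotent loop with operators, of class $\le c$ and with unique $p$-th roots for the primes $p\le c$, comes from exactly one nilpotent multioperator algebra of an explicit kind (Theorem \ref{tMal}). The operations of that algebra are given by universal formulas. When $c!$ is invertible in $R$, this tells us what $Q(A)$ retains of $A$ for every operation (\ref{eCirc}), with no condition on $k,l,m,n$ (Corollary \ref{cAny}). The set of primes is the smallest possible (Example \ref{eWr}). Earlier correspondences for loops are discussed in Subsection \ref{ssCor}.

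\section{Derived operations in algebras and loops}\label{sPre}

\subsection{Polynomial operations}\label{ssPol}

A \emph{multioperator algebra} is an $R$-module $B$ with a family of multilinear operations of positive arities. An \emph{algebra} has just one such operation, a bilinear product. A \emph{monomial of degree $d$} is a composition of the operations with $d$ argument places, filled by variables that may repeat. A variable is a monomial of degree $1$. \emph{Polynomials} are linear combinations of monomials, so they contain no constants. We call $B$ \emph{nilpotent of class $\le c$} if all monomials of degree $>c$ vanish on $B$.

An operation is \emph{derived} from a set $\Sigma$ of operations if it is a \emph{$\Sigma$-term}, that is, built from variables and members of $\Sigma$ by substitution. A \emph{$\Sigma$-isomorphism} is a bijection preserving the members of $\Sigma$. The variety generated by $B$ is denoted by $\var B$.

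Let $B^d$ be the span of the values of monomials of degree $\ge d$, and let $g$ be a polynomial whose monomials have degree $\ge2$. If $y-y'\in B^d$, then $g(x,y)-g(x,y')\in B^{d+1}$. So in a nilpotent $B$ the equation $y=u+g(x,y)$ has a unique solution $y$, and iteration gives it as a polynomial in $u,x$. This is the simplest case of the implicit function theorem of \cite{BO}. It shows that the two divisions of $Q(A)$ are polynomials, and that $\lambda x+g(x)$ has a polynomial inverse if $\lambda$ is invertible.

\subsection{Loops with operators and their class}\label{ssLoop}

An \emph{$\Omega$-loop} is a loop $(Q,\cdot,\backslash,/)$ with neutral element $0$ and a family $\Omega$ of further operations of positive arities, each sending $(0,\dots,0)$ to $0$. We put $x^1=x$ and $x^{r+1}=x^r\cdot x$. If the map $x\mapsto x^p$ is bijective, its inverse is the \emph{$p$-th root}.

A multioperator algebra is an $\Omega$-loop with loop operation $+$ and with the scalars among the operators. A quasigroup $(Q,\circ)$ with an idempotent $0$ is an $\Omega$-loop too. Its loop product is
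\[
x\cdot y=\rho^{-1}(x)\circ\sigma^{-1}(y),\qquad\text{where }\rho(x)=x\circ0,\ \sigma(y)=0\circ y,
\]
and $\Omega$ consists of $\circ$ and its divisions. Roots in a quasigroup always refer to this loop. In $Q(A)$ the constant $0$ is itself derived from the quasigroup operations. Indeed, the solution $y(x)$ of $x\circ y=x$ has no linear part, so some iterate of it is $0$.

\begin{df}
A variety $\cV$ of $\Omega$-loops has \emph{class $\le c$} if an identity holds in $\cV$ as soon as it holds for all tuples with at most $c$ nonzero entries. The class of an $\Omega$-loop $Q$ is that of $\var Q$. We say \emph{abelian} for class $\le1$, and write $B^{\ab}$ for the largest abelian quotient of $B$. A term is \emph{absorbing} if it becomes $0$ when any one of its variables is replaced by $0$.
\end{df}

Thus $B$ is abelian if and only if every term satisfies on $B$ the identity
\begin{equation}\label{eAb}
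f(x_1,\dots,x_r)=\prod_j f(0,\dots,x_j,\dots,0).
\end{equation}
The next lemma adapts a familiar argument of Higman on laws of groups (see \cite[Chapter 3]{N}).

\begin{lemma}\label{lAbs}
{\rm(a)} $\cV$ has class $\le c$ if and only if all absorbing terms in more than $c$ variables vanish in $\cV$.

{\rm(b)} Let $\cV$ have class $\le c$, and let $Y_1,\dots,Y_r$, $r>c$, be disjoint blocks of variables of a term $f$. Let $b$ be a tuple in $B\in\cV$. If $f$ vanishes on every tuple obtained from $b$ by replacing one or more blocks by zeros, then $f(b)=0$.
\end{lemma}

\begin{proof}
(a) The ``only if'' part is clear. Conversely, let $f\ne g$ in $\cV$. Choose a minimal set $S$ of variables such that $f\backslash g$ stays nonzero when all other variables are replaced by $0$. The resulting term is absorbing, so $|S|\le c$.

(b) For a set $Y$ of variables put $\delta_Yw=(w|_{Y=0})\backslash w$. This term vanishes when $Y=0$. If $w$ vanishes when $Y'=0$, then so does $\delta_Yw$. Hence $f'=\delta_{Y_r}\cdots\delta_{Y_1}f$ vanishes when any block is zero, and $f'=0$ because $r>c$. By the hypothesis, none of the $r$ steps changes the values at $b$ or at the tuples obtained from $b$ by replacing blocks by zeros. So $f(b)=f'(b)=0$.
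\end{proof}

By (b), class $\le c$ is the same as $c$-supernilpotence in the sense of \cite{AM}; see \cite[Theorem 2.4]{SS}. For groups it is ordinary nilpotency of class $\le c$. We shall not need these two facts.

A nilpotent multioperator algebra of class $\le c$ has class $\le c$ as an $\Omega$-loop. Indeed, in a polynomial with more than $c$ variables every nonzero monomial misses a variable. By inclusion and exclusion, the polynomial is an integer combination of its restrictions with some variables equal to $0$. In particular, an algebra is abelian exactly when its product is zero.

\subsection{The last central layer}

Let $\cV$ have class $\le c$, where $c\ge1$, and let $\mathcal T$ be the set of its absorbing terms in $c$ variables. Denote by $\cV'$ the subvariety given by the laws $t=0$, $t\in\mathcal T$. For $B\in\cV$, let $Z(B)$ be the subloop generated by all values of the terms from $\mathcal T$. We shall see that $Z(B)$ is central. Accordingly, we write it additively, and we write $b+z$ for $b\cdot z$ when $z\in Z(B)$.

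\begin{lemma}\label{lZ}
{\rm(a)} $Z(B)$ is an abelian $\Omega$-subloop, central in the loop $B$. For every term $f$ and all $b_i\in B$, $z_i\in Z(B)$,
\begin{equation}\label{eZ}
f(b_1+z_1,\dots,b_r+z_r)=f(b_1,\dots,b_r)+f(z_1,\dots,z_r).
\end{equation}
The quotient $B/Z(B)$ is the largest quotient of $B$ in $\cV'$, and $\cV'$ has class $\le c-1$.

{\rm(b)} Each $t\in\mathcal T$ is a loop homomorphism in each argument, and its values depend only on the images of the arguments in $B^{\ab}$. If $X$ generates $B$, then the group $Z(B)$ is generated by the elements $t(x_1,\dots,x_c)$ with $t\in\mathcal T$ and $x_i\in X$.
\end{lemma}

\begin{proof}
(a) Write the $z_i$ as loop words in $t_1(Y_1),\dots,t_s(Y_s)$, where $t_j\in\mathcal T$ and the $Y_j$ are disjoint blocks of $c$ variables. Regard the $b_i$ as further variables. In a tuple with at most $c$ nonzero entries, either every block contains a zero, and then all $z_i=0$, or everything outside one block is zero. In both cases $f(b_1\cdot z_1,\dots,b_r\cdot z_r)=f(b)\cdot f(z)$, so this is an identity. The same test gives $f(z)=\prod_jg_j(Y_j)$, where $g_j\in\mathcal T$ is $f(z)$ with the other blocks replaced by zeros. Hence $f(z)\in Z(B)$.

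Taking $f=x\cdot y$, we get $(b\cdot z)\cdot(b'\cdot z')=(b\cdot b')\cdot(z\cdot z')$, so $Z(B)$ is central. By (\ref{eZ}), it is abelian and its cosets form a congruence. This is clearly the least congruence with quotient in $\cV'$. Finally, let $w(x_1,\dots,x_r)$, $r\ge c$, be absorbing in $\cV'$. Then $\delta_{x_r}\cdots\delta_{x_1}w$ is absorbing in $\cV$ and equals $w$ in $\cV'$. So $w=0$ in $\cV'$.

(b) For $t\in\mathcal T$ and any term $f$ we have
\begin{equation}\label{eLin}
t(f(y_1,\dots,y_r),x_2,\dots,x_c)=\sum_jt(f(0,\dots,y_j,\dots,0),x_2,\dots,x_c).
\end{equation}
Indeed, in a tuple with at most $c$ nonzero entries, either some $x_i$ is zero or at most one $y_j$ is nonzero. Every summand is again a term from $\mathcal T$, and $\mathcal T$ is closed under permutations of variables. This gives the first and the last claims.

Put $b\approx b'$ if $t(b,b_2,\dots,b_c)=t(b',b_2,\dots,b_c)$ for all $t\in\mathcal T$ and $b_i\in B$. By (\ref{eLin}), $\approx$ is a congruence and the quotient satisfies (\ref{eAb}). This proves the remaining claim.
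\end{proof}

\begin{rk}\label{rZ}
Let $c\ge2$, and let $F_r$ be the free $\Omega$-loop of $\cV$ on $r$ generators. An element $z\in Z(F_r)$ is an operation on $B$ with values in $Z(B)$, and these values depend only on the images of the arguments in $B^{\ab}$. The image of $Z(B)$ in $B^{\ab}$ is zero. So $z$ vanishes on $Z(B)$, and it does not change when elements of $Z(B)$ are added to its arguments.
\end{rk}

\section{Recovering an algebra from a set of operations}\label{sRec}

\subsection{A criterion for an arbitrary signature}

As in \cite{BO}, we argue by induction on the class. However, instead of computing the missing operations, we build an obstruction out of their absence.

\begin{theorem}\label{tCrit}
Let $\cV$ be a variety of $\Omega$-loops of finite class, and let $\Sigma$ be a set of terms. Every term is equal in $\cV$ to a $\Sigma$-term if and only if the following two conditions hold.
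\begin{enumerate}
\item[(i)] Every term is equal to a $\Sigma$-term in the subvariety of abelian members of $\cV$.
\item[(ii)] No nonabelian member of $\cV$ is $\Sigma$-isomorphic to an abelian member of $\cV$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is obvious. We prove sufficiency by induction on the class $c$, the case $c\le1$ being (i). Let $c\ge2$. Let $G$ be free in $\cV$ of countable rank, put $Z=Z(G)$, and let $D\subset G$ be the set of $\Sigma$-terms. We have to show that $D=G$.

The variety $\cV'$ inherits (i) and (ii), so $G=D+Z$ by induction. Thus every term $f$ has the form $f=\tilde f+z_f$, where $\tilde f$ is a $\Sigma$-term and $z_f$ is as in Remark \ref{rZ}. In particular, $f$ and $\tilde f$ agree on $Z$. The set $N=D\cap Z$ contains $\tilde f$ for $f=0$, and it is closed under all $\tilde f$. Hence it is an $\Omega$-subloop of $Z$.

We claim that for $u\in D$ and $z\in Z$,
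\begin{equation}\label{eCoset}
u+z\in D\iff z\in N.
\end{equation}
Let $d$ and $e$ be the $\Sigma$-terms $\tilde f$ for $f=x\backslash y$ and for $f=x\cdot y$, respectively. If $u+z\in D$, then both $d(u,u)$ and $d(u,u+z)=d(u,u)+z$ lie in $N$, whence $z\in N$. In particular, $e(u,0)=u+z_0$ with $z_0\in N$. If now $z\in N$, then $u+z=e(u,z-z_0)\in D$. This proves (\ref{eCoset}).

Therefore the following map is well defined and surjective:
\[
\psi:G\to G^{\ab}\times Z/N,\qquad \psi(u+z)=(\bar u,\,z+N)\quad(u\in D,\ z\in Z).
\]
Here $\bar u$ is the image of $u$ in $G^{\ab}$. For a term $f$ and for $u_i\in D$, $z_i\in Z$, formula (\ref{eZ}) gives
\[
f(u_1+z_1,\dots,u_r+z_r)=\tilde f(u)+\bigl(z_f(u)+f(z)\bigr),\qquad \tilde f(u)\in D .
\]
The value $z_f(u)$ depends only on the $\bar u_i$, and $f(z)+N$ depends only on the $z_i+N$. So the kernel of $\psi$ is a congruence. Let $B\in\cV$ be the quotient.

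For $f\in\Sigma$ we may take $z_f=0$. Hence $\psi$ induces a $\Sigma$-isomorphism from $B$ onto the direct product $G^{\ab}\times Z/N$, which is an abelian member of $\cV$. By (ii), $B$ is abelian. Then $\psi$ is constant on $Z$, that is, $N=Z$. Now $G=D+Z=D$ by (\ref{eCoset}).
\end{proof}

\begin{ex}
Central nilpotency cannot replace finite class in Theorem \ref{tCrit}. Take the ring $t\F_2[t]/(t^3)\times\Z/3\Z$, with zero product on the second factor. Add the operation $\omega(x,u)=(0,\chi(x))$, where $\chi(t)=1$, $\chi(t+t^2)=-1$ and $\chi(0)=\chi(t^2)=0$. This $\Omega$-loop is centrally nilpotent, and it satisfies $\omega(x+x^2)=-\omega(x)$ and $3\omega(x)=0$. So $\omega$ vanishes on every member of its variety with zero product, and the ring operations satisfy (i) and (ii). Yet $\omega$ is not derived from them, because it does not preserve the first factor.
\end{ex}

\subsection{Two test algebras}

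Let $K=R/\mathfrak m$ be a \emph{residue field} of $R$, where $\mathfrak m$ is a maximal ideal. Let $H(K)$ be the Heisenberg algebra, with $K$-basis $u,v,z$ and nonzero products of basis elements $uv=-vu=z$. Let $T(K)=tK[t]/(t^3)$. We regard both as $R$-algebras.

\begin{lemma}\label{lTest}
Let $B$ be a nilpotent $R$-algebra with nonzero product. Then for some residue field $K$, either $H(K)\in\var B$, or $\ch K\ne2$ and $T(K)\in\var B$.
\end{lemma}

\begin{proof}
Since $B^2\ne B^3$, we may assume that $B^3=0$ and that $B$ has two generators. Factoring out a maximal submodule of $B^2$, we may also assume that $B^2\cong K=R/\mathfrak m$. Choose $a,b\in B$ with $ab\ne0$. Then $ba=\varepsilon ab$ for some $\varepsilon\in K$.

Let $S$ be the subalgebra of $B\times B\times B$ generated by $u=(a,a,0)$ and $v=(b,0,b)$. The linear map $\ell(b_1,b_2,b_3)=b_1-b_2-b_3$ kills $u,v,u^2,v^2$, while $\ell(uv)=ab$ and $\ell(vu)=\varepsilon ab$. If $\alpha u+\beta v\in S^2$, then $\alpha a,\beta b\in B^2$. Hence $\alpha ab=\beta ab=0$, and so $\alpha,\beta\in\mathfrak m$. It follows that
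\[
\alpha u+\beta v+w\mapsto\alpha\bar u+\beta\bar v+\ell(w)\qquad(w\in S^2)
\]
is a well defined homomorphism of $S$ onto the $K$-algebra with basis $\bar u,\bar v,z=ab$ and nonzero products $\bar u\bar v=z$, $\bar v\bar u=\varepsilon z$.

For $\varepsilon=-1$ this algebra is $H(K)$. Otherwise $\bar u+\bar v$ generates a copy of $T(K)$. If $\ch K=2$, the same construction with $B=T(K)$ and $a=b=t$ yields $H(K)$.
\end{proof}

We write a polynomial as
\[
f=\sum_i\lambda_ix_i+\sum_{i,j}q_{ij}x_ix_j+(\text{terms of degree}\ge3),
\]
with coefficients depending on $f$.

\begin{theorem}\label{tSigma}
Let $A$ be a nilpotent algebra over a commutative ring $R$. Let $\Sigma$ be a set of polynomials such that every linear form over $R$ is derived from their linear parts. The following are equivalent.
\begin{enumerate}
\item Every polynomial operation on $A$ is derived from $\Sigma$.
\item Any two $\Sigma$-isomorphic algebras in $\var A$ are isomorphic.
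\item There is no residue field $K$ for which one of the three cases below occurs. The equalities are required in $K$, for all $f\in\Sigma$ and all $i\ne j$.
\begin{enumerate}
\item[(H1)] $H(K)\in\var A$ and $q_{ij}=q_{ji}$.
\item[(H2)] $H(K)\in\var A$, $K=\F_2$ and $q_{ij}+q_{ji}=\lambda_i\lambda_j$.
\item[(T)] $T(K)\in\var A$, $\ch K\ne2$ and, for some $\tau\in K$ not depending on $f$, one has $q_{ij}+q_{ji}=2\tau\lambda_i\lambda_j$ and $q_{ii}=\tau(\lambda_i^2-\lambda_i)$ for every $i$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

(2)$\Rightarrow$(3). We show that in each of the three cases the test algebra is $\Sigma$-isomorphic to the $K$-space of the same dimension with zero product, which also lies in $\var A$. This step does not use the assumption on linear parts.

In case (H1), each $f\in\Sigma$ equals its linear part on $H(K)$. In case (H2), the operation $a\oplus b=a+b+ab$ makes $H(\F_2)$ an elementary abelian group of order $8$, and
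\begin{equation}\label{eH}
f=\sum_i\lambda_ix_i+\sum_{i<j}\lambda_i\lambda_jx_ix_j=\bigoplus_i\lambda_ix_i .
\end{equation}
In case (T), the map $\vp(x)=x-\tau x^2$ is a bijection of $T(K)$, and
\begin{equation}\label{eT}
f=\sum_i\lambda_ix_i+\tau\Bigl(\sum_i\lambda_ix_i\Bigr)^2-\tau\sum_i\lambda_ix_i^2=\vp^{-1}\Bigl(\sum_i\lambda_i\vp(x_i)\Bigr).
\end{equation}

(3)$\Rightarrow$(1). Condition (i) of Theorem \ref{tCrit} holds for $\var A$ by assumption. Suppose that (ii) fails for some $B\in\var A$. Then $\Sigma$-terms with equal linear parts coincide on $B$. Hence they coincide on the test algebra $E\in\var B$ given by Lemma \ref{lTest}.

Choose $\Sigma$-terms $a\oplus b$ and $[\lambda]a$ with linear parts $a+b$ and $\lambda a$, for $\lambda\in R$. On $E$ we have $[0]a=[0][0]a=0$. Comparing linear parts, we see that $\oplus$ and the $[\lambda]$ make $E$ an $R$-module with zero element $0$, and that each $f\in\Sigma$ equals $\bigoplus_i[\lambda_i]x_i$ on $E$.

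Let $E=H(K)$. Then necessarily $[\lambda]a=\lambda a$ and $a\oplus b=a+b+\varepsilon ab$ with $\varepsilon\in K$. The distributive law gives $\varepsilon(\lambda^2-\lambda)=0$ for all $\lambda\in K$. So either $\varepsilon=0$, or $K=\F_2$ and (\ref{eH}) holds. The functions $x_ix_j$, $i<j$, are linearly independent on $H(K)$, and we obtain (H1) or (H2).

Let $E=T(K)$ with $\ch K\ne2$. Since $0$ is neutral for $\oplus$, we have $a\oplus b=a+b+2\tau ab$ with $\tau\in K$. The map $\vp(x)=x-\tau x^2$ transforms $\oplus$ into $+$. It transforms $[\lambda]$ into an additive map of the form $\lambda a+\gamma a^2$, so $\gamma=0$. Thus (\ref{eT}) holds. The functions $x_ix_j$, $i\le j$, are linearly independent on $T(K)$, and we obtain (T).

All these cases are excluded by (3). So (ii) holds, and Theorem \ref{tCrit} gives (1).
\end{proof}

\subsection{The circle operation, with and without scalars}

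\begin{theorem}\label{tCirc}
Let $A$ be a nilpotent algebra over a commutative ring $R$, and let $\circ$ be given by {\rm(\ref{eCirc})}.

{\rm(a)} The operations $a+b$ and $ab$ on $A$ are derived from $\circ$ and the scalars if and only if, for every residue field $K$ of $R$,
\begin{enumerate}
\item[(H)] if $H(K)\in\var A$, then $|K|>2$ and $k\ne l$ in $K$;
\item[(T$_1$)] if $T(K)\in\var A$ and $\ch K\ne2$, then $(k+l,m,n)\ne(0,0,0)$ in $K$.
\end{enumerate}

{\rm(b)} Let $R$ be a subring of $\Q$ or a finite quotient of $\Z$. The operations $a+b$, $ab$ and the scalars are derived from $\circ$, its divisions, and the $p$-th roots for the primes $p$ invertible in $R$ if and only if every residue field $K$ satisfies {\rm(H)} and
\begin{enumerate}
\item[(T$_2$)] if $T(K)\in\var A$ and $\ch K\ne2$, then $(m,n)\ne(0,0)$ in $K$.
\end{enumerate}
These conditions hold exactly when $Q(B)\cong Q(B')$ implies $B\cong B'$ for all $B,B'\in\var A$. If $R$ is finite, the divisions and roots are not needed.
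\end{theorem}

\begin{proof}
For the polynomial $\circ$, the equalities in (H1) say $k=l$, and those in (H2) say $k+l=1$. Over $\F_2$ one of the two always holds. The equalities in (T) say $m=n=0$ and $2\tau=k+l$.

(a) Apply Theorem \ref{tSigma}. The scalars add no equalities to (H1) or (H2). In (T) they add $\tau(\lambda^2-\lambda)=0$ for all $\lambda$, which means $\tau=0$, as we see by taking $\lambda=-1$.

(b) Let $\Sigma$ consist of $\circ$, its divisions and the roots. All linear forms over $R$ are derived from the linear parts of these polynomials. If $R$ is finite, the linear part of $\circ$ is enough, and we take $\Sigma=\{\circ\}$. Every isomorphism of the quasigroups is a $\Sigma$-isomorphism.

If (H) and (T$_2$) hold, then $\circ$ alone excludes (H1), (H2) and (T), and Theorem \ref{tSigma} applies. If they fail, then the step (2)$\Rightarrow$(3) of its proof, applied to $\{\circ\}$, gives nonisomorphic algebras in $\var A$ with isomorphic quasigroups.
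\end{proof}

\begin{rk}
(1) Over a field with at least three elements, (a) applied to the free nilpotent algebras is the theorem of Bahturin and Olshanskii. They gave one counterexample over $\F_2$. By Lemma \ref{lTest} and (a), \emph{every} nilpotent $\F_2$-algebra with nonzero product is a counterexample, for every $\circ$.

(2) Over an infinite field of characteristic $\ne2$ the identities of $A$ follow from multihomogeneous ones. So $H(K)\in\var A$ means that $A$ is not commutative, and $T(K)\in\var A$ means that $A$ is not anticommutative.

(3) Over any field of characteristic $\ne2$, part (b) for the prime subfield shows that the abstract quasigroup with operation $a+b+ab+a^2$ determines every nilpotent algebra as a ring. No loop operation (\ref{eCirc}) does this, since a loop has $m=n=0$.
\end{rk}

\subsection{What if only the addition is wanted?}

When the product cannot be recovered, the addition may still be. The next statement gives the exact range.

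\begin{prop}\label{pAdd}
Let $\F$ be a field and $c\ge2$. The addition is derived from $\circ$ and the scalars, for every operation {\rm(\ref{eCirc})} and every $\F$-algebra of class $\le c$, if and only if $c<|\F|$. In this case $\circ$ and the scalars have the same derived operations as the addition, the scalars and the homogeneous components of $\circ$.
\end{prop}

\begin{proof}
Let $c<|\F|$. Suppose that $P(a,b)=a+b+e(a,b)+\dots$ is derived, where $e$ is homogeneous of degree $d$, $2\le d\le c$, and dots stand for terms of degree $>d$. Choose $\lambda\in\F$ with $\lambda^d\ne\lambda$. Writing $s=a+b$ and $P=P(a,b)$, we have
\begin{align*}
u&=P\bigl(P(\lambda a,\lambda b),-\lambda P\bigr)=(\lambda^d-\lambda)e(a,b)+e(\lambda s,-\lambda s)+\dots,\\
v&=P(\lambda P,-\lambda P)=e(\lambda s,-\lambda s)+\dots .
\end{align*}
So $w(a,b)=(\lambda^d-\lambda)^{-1}P(u,-v)=e(a,b)+\dots$ is derived. Hence so is
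\[
P\bigl(P,-P(w(a,b),w(P,0))\bigr)=a+b+\dots .
\]
Starting from $P=\circ$, induction on $d$ gives $a+b$. The homogeneous components of $\circ$ are linear combinations of the operations $\lambda a\circ\lambda b$ for $c$ distinct nonzero values of $\lambda$.

Now let $|\F|=q\le c$ and $p=\ch\F$. Take $A=t\F[t]/(t^{q+1})$ and $a\circ b=a+b+C(a,b)$. Here $C=\bigl((a+b)^q-a^q-b^q\bigr)/p$ is Lazard's symmetric cocycle, an integer polynomial that is nonzero modulo $p$. The operation $\circ$ is commutative and associative, and the scalars are its endomorphisms because $\lambda^q=\lambda$. So every derived binary operation satisfies $w(a,b)=w(a,0)\circ w(0,b)$. If $+$ were derived, it would therefore equal $\circ$. But $C(\alpha t,\beta t)=C(\alpha,\beta)t^q$ is not identically zero, since $C$ has degree $<q$ in each variable.
\end{proof}

\section{From abstract quasigroups to algebras}\label{sCor}

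In this section $\pi$ is a set of primes containing all primes $\le c$, and $\Lambda=\Z[1/p:p\in\pi]$. An $\Omega$-loop is \emph{$\pi$-divisible} if the maps $x\mapsto x^p$, $p\in\pi$, are bijective.

\subsection{Extraction of roots}

The proof of the next lemma uses the cubes that describe higher commutators in \cite{Op}.

\begin{lemma}\label{lRoot}
A $\pi$-divisible $\Omega$-loop $Q$ of class $\le c$ still has class $\le c$ after the $p$-th roots, $p\in\pi$, are added to its operations.
\end{lemma}

\begin{proof}
We first prove the following. If an $\Omega$-loop $S$ of class $\le c$ is generated by $p$-th powers, then each of its elements is a $p$-th power. This is trivial for $c=0$. For $c\ge1$, Lemma \ref{lZ}(b) shows that $Z(S)$ is generated by elements $t(y^p,x_2,\dots,x_c)=p\,t(y,x_2,\dots,x_c)$, so $Z(S)=pZ(S)$. By induction, any element of $S$ has the form $g^p+pz=(g+z)^p$ with $z\in Z(S)$.

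Now let $w(x_1,\dots,x_r)$, $r>c$, be a term that may involve roots and is absorbing on $Q$. Consider the direct power of $Q$ indexed by $\epsilon\in\{0,1\}^r$. For $a\in Q$, let $g_i(a)$ have the coordinate $a$ when $\epsilon_i=1$ and the coordinate $0$ otherwise. Let $S$ be generated by all the $g_i(a)$ under the original operations. The generators are $p$-th powers in $S$, and roots are unique in the direct power. So $S$ is closed under roots, by the first paragraph. Hence for any $a_i\in Q$,
\[
w\bigl(g_1(a_1),\dots,g_r(a_r)\bigr)=f\bigl(g_{i_1}(b_1),\dots,g_{i_s}(b_s)\bigr)
\]
for some $b_j\in Q$ and some term $f$ without roots.

Divide the variables of $f$ into $r$ blocks according to the index $i_j$. All coordinates of the left side are zero, except possibly the one at $(1,\dots,1)$, which is $w(a)$. Lemma \ref{lAbs}(b) now gives $w(a)=f(b)=0$. It remains to apply Lemma \ref{lAbs}(a).
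\end{proof}

\subsection{Construction of the addition}

We correct a group law step by step with cocycles, as Lazard does in \cite{L2}. The obstruction will be killed by the factors $\lambda-\lambda^c$, a device familiar from \cite{LT}.

\begin{lemma}\label{lPlus}
Let $\cV$ be a variety of $\Omega$-loops of class $\le c$ in which the $p$-th roots, $p\in\pi$, exist and are given by terms. Then there are terms that make every member of $\cV$ a $\Lambda$-module with zero element $0$.
\end{lemma}

\begin{proof}
For $c\le1$ the loop product and the roots will do. Let $c\ge2$. By induction there are such terms for $\cV'$. Let $x\oplus y$ be the addition among them, now regarded as a term of $\cV$. The groups $Z(F_r)$ are closed under roots, so they are $\Lambda$-modules. Since $x\oplus0$ and $0\oplus x$ differ from $x$ by elements of $Z(F_1)$, Remark \ref{rZ} and (\ref{eZ}) give
\[
(b+z)\oplus(b'+z')=(b\oplus b')+z+z'\qquad(z,z'\in Z(B)).
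\]

Define $\alpha\in Z(F_2)$ and $\beta\in Z(F_3)$ by
\[
x\oplus y=(y\oplus x)+\alpha,\qquad (x\oplus y)\oplus w=\bigl(x\oplus(y\oplus w)\bigr)+\beta .
\]
For $\gamma\in Z(F_2)$ put
\[
\partial\gamma=\bigl(\gamma(x,y)-\gamma(y,x),\ \gamma(x,y)+\gamma(x\oplus y,w)-\gamma(y,w)-\gamma(x,y\oplus w)\bigr).
\]
The map $\partial$ is $\Lambda$-linear. Replacing $x\oplus y$ by $(x\oplus y)-\gamma(x,y)$ replaces $(\alpha,\beta)$ by $(\alpha,\beta)-\partial\gamma$.

Fix an integer $\lambda\ge1$, and let $s(x)$ be the left-normed $\oplus$-sum of $\lambda$ copies of $x$. Then $s(b+z)=s(b)+\lambda z$ for $z\in Z(B)$. In abelian members $s(x)=x^\lambda$. So Lemma \ref{lZ}(b) gives $z(sx_1,\dots,sx_r)=\lambda^cz$ for every $z\in Z(F_r)$. In $\cV'$ the map $s$ is additive, whence
\[
s(x\oplus y)=(sx\oplus sy)+\gamma_\lambda(x,y),\qquad\gamma_\lambda\in Z(F_2).
\]
Apply $s$ to the two equations that define $\alpha$ and $\beta$, and expand both sides by this rule. After cancelling $sy\oplus sx$ and $sx\oplus(sy\oplus sw)$, respectively, we get
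\begin{align*}
\lambda^c\alpha+\gamma_\lambda(x,y)&=\gamma_\lambda(y,x)+\lambda\alpha,\\
\lambda^c\beta+\gamma_\lambda(x,y)+\gamma_\lambda(x\oplus y,w)&=\gamma_\lambda(y,w)+\gamma_\lambda(x,y\oplus w)+\lambda\beta .
\end{align*}
In other words, $(\lambda-\lambda^c)(\alpha,\beta)=\partial\gamma_\lambda$.

No prime $p>c$ divides all the numbers $\lambda-\lambda^c$, because $x-x^c$ has at most $c$ roots in $\F_p$. So these numbers generate the unit ideal of $\Lambda$, and $(\alpha,\beta)=\partial\gamma$ for some $\gamma$. We may therefore assume that $\oplus$ is commutative and associative.

Write $x\oplus0=x+z(x)$. Then $(x\oplus0)\oplus0=x\oplus0$ gives $2z=z$, so $0$ is neutral. If $\nu(x)$ is the negative of $x$ in $\cV'$, then $x\oplus\nu(x)=z'(x)\in Z(F_1)$, and $\nu(x)-z'(x)$ is its negative in $\cV$. Similarly, let $h(x)$ be division by $p\in\pi$ in $\cV'$. The $\oplus$-sum of $p$ copies of $h(x)$ is $x+z''(x)$, and $h(x)-p^{-1}z''(x)$ is division by $p$ in $\cV$. Finally, $(B,\oplus)$ has no $p$-torsion, since neither $B/Z(B)$ nor $Z(B)$ has any.
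\end{proof}

\subsection{Canonical coordinates}

From now on $+$ denotes the addition of a $\Lambda$-module. Let $B$ be a nilpotent multioperator $\Lambda$-algebra of class $\le c$. Since $c!$ is invertible, symmetrization writes each polynomial on $B$ as
\[
f(x_1,\dots,x_r)=\sum_{1\le|\iota|\le c}f_\iota(x_1;\dots;x_r),\qquad\iota=(i_1,\dots,i_r),\quad|\iota|=i_1+\dots+i_r .
\]
Here $f_\iota$ is a multilinear polynomial whose arguments form groups of sizes $i_1,\dots,i_r$. It is symmetric within each group, and the notation means that $x_j$ fills the $j$-th group. We call the operations $f_\iota$ the \emph{components} of $f$. They are determined by the function $f$. Indeed, multiplying the $x_j$ by $0,1,\dots,c$ separates the summands, because the Vandermonde determinant is invertible in $\Lambda$, and polarization then recovers each $f_\iota$.

A polynomial with neutral element $0$ has the form
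\begin{equation}\label{eMu}
x\cdot y=x+y+\sum_{i,j\ge1}\mu_{ij}(x;y).
\end{equation}
We call it \emph{canonical} if $\mu_{i1}(x;x)=0$ for all $i$. Canonical expansions of local analytic loops go back to Akivis \cite{Ak}. The present normalization is chosen so that it requires no denominators beyond $c!$.

\begin{lemma}\label{lCan}
{\rm(a)} For each product {\rm(\ref{eMu})} there is a polynomial $\vp(x)=x+(\text{terms of degree}\ge2)$ such that $\vp(\vp^{-1}x\cdot\vp^{-1}y)$ is canonical.

{\rm(b)} If a canonical product is commutative and associative, then all $\mu_{ij}$ are zero.
\end{lemma}

\begin{proof}
Let $\mu_d(x,y)=\sum_{i+j=d}\mu_{ij}(x;y)$.

(a) Let $g$ be homogeneous of degree $d\ge2$. The substitution $\vp(x)=x+g(x)$ keeps the terms of degree $<d$ and adds $g(x+y)-g(x)-g(y)$ to $\mu_d$. So it adds $d\,g(x)$ to $\mu_{d-1,1}(x;x)$. Take $g(x)=-d^{-1}\mu_{d-1,1}(x;x)$, successively for $d=2,\dots,c$.

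(b) Suppose that $d$ is least with $\mu_d\ne0$, and put $h=\mu_{d-1,1}$. The part of degree $d$ in the associative law is
\[
\mu_d(x,y)+\mu_d(x+y,w)=\mu_d(y,w)+\mu_d(x,y+w).
\]
Take the terms linear in $w$ and put $w=y$. Since $h(y;y)=0$, we obtain $h(x+y;y)=\sum_{i+j=d}j\mu_{ij}(x;y)$. By commutativity, also $h(x+y;x)=\sum_{i+j=d}i\mu_{ij}(x;y)$. The sum of these equalities is $d\,\mu_d(x,y)=h(x+y;x+y)=0$, a contradiction.
\end{proof}

\subsection{The correspondence}\label{ssCor}

Let $\cM$ be the variety of nilpotent multioperator $\Lambda$-algebras of class $\le c$ with the operations
\[
\mu_{ij}\quad(i,j\ge1,\ i+j\le c),\qquad \omega_\iota\quad(\omega\in\Omega,\ 1\le|\iota|\le c),
\]
where the length of $\iota$ is the arity of $\omega$. The only further laws are symmetry within each group of arguments and $\mu_{i1}(x;x)=0$. For $B\in\cM$, let $\mathcal Q(B)$ be the set $B$ with the product (\ref{eMu}) and the operations $\omega=\sum_\iota\omega_\iota$.

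\begin{theorem}\label{tMal}
The functor $B\mapsto\mathcal Q(B)$ is an isomorphism of $\cM$ onto the category of all $\pi$-divisible $\Omega$-loops of class $\le c$. The addition, the scalars and the multilinear operations of $B$ are derived from the operations of $\mathcal Q(B)$ and its roots, by formulas that do not depend on $B$.
\end{theorem}

\begin{proof}
By Subsection \ref{ssPol}, $\mathcal Q(B)$ is a $\pi$-divisible $\Omega$-loop whose divisions and roots are polynomials. All its terms are polynomials, so its class is at most $c$.

We apply Theorem \ref{tCrit} to $\cM$ and to the set $\Sigma$ formed by the loop operations of $\mathcal Q(B)$, its roots and $\Omega$. In an abelian member of $\cM$, the multilinear operations with two or more arguments vanish. There $x\cdot y=x+y$, the roots give the scalars, and the unary $\omega_\iota$ are the terms $\omega(0,\dots,x,\dots,0)$. This proves (i).

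Suppose that $B\in\cM$ is $\Sigma$-isomorphic to an abelian member. Then its loop is a commutative group, and each $\omega$ is a homomorphism for this group. By Lemma \ref{lCan}(b), all $\mu_{ij}$ vanish and $x\cdot y=x+y$. Each $\omega$ is then additive, so $\omega_\iota=0$ for $|\iota|\ge2$. Thus $B$ is abelian, which proves (ii).

Theorem \ref{tCrit} now gives the second statement. Homomorphisms of $\pi$-divisible $\Omega$-loops preserve roots. Hence the functor is injective on objects and bijective on homomorphisms.

It remains to realize an arbitrary $\pi$-divisible $\Omega$-loop $Q$ of class $\le c$. Add the roots to its operations. By Lemmas \ref{lRoot} and \ref{lPlus}, $Q$ has a $\Lambda$-module structure given by terms. For a term $f$ in $r$ variables and for $r$-tuples $v_1,\dots,v_d$, put
\[
\Delta^df(v_1,\dots,v_d)=\sum_{S\subset\{1,\dots,d\}}(-1)^{d-|S|}f\Bigl(\sum_{i\in S}v_i\Bigr).
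\]
This is a term, and it vanishes when any $v_i$ is zero. So $\Delta^{c+1}f=0$. If $\Delta^{d+1}f=0$, where $1\le d\le c$, then $\Delta^df$ is symmetric and additive in each $v_i$. In that case the term $f(v)-\frac1{d!}\Delta^df(v,\dots,v)$ is killed by $\Delta^d$. Since $\Delta^1f=f$, descending induction shows that $f$ is a sum of multilinear terms with variables, possibly repeated, as arguments.

Take all multilinear terms as operations on the module $Q$. A composition of them with more than $c$ argument places is absorbing, hence zero. We obtain a nilpotent multioperator algebra of class $\le c$ in which the operations of $Q$ are polynomials. Conjugate all these operations by the polynomial $\vp$ from Lemma \ref{lCan}(a). The components of the conjugated operations define an algebra $B\in\cM$, and $\vp:Q\to\mathcal Q(B)$ is an isomorphism. Transporting the structure of $B$ back along $\vp$ completes the proof.
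\end{proof}

The Baker--Campbell--Hausdorff product is canonical, because $x\cdot\lambda x=(1+\lambda)x$. So for groups the theorem returns the addition of Malcev \cite{M} and Lazard \cite{L1}, and $2\mu_{11}$ is their Lie bracket. Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} proved that nilpotent Sabinin algebras correspond to simply connected nilpotent loops. Theorem \ref{tMal} needs no topology, allows operators, and covers loops of $p$-power order and class less than $p$.

The idea of a Lazard correspondence between nilpotent semi-abelian varieties and algebras over linear operads belongs to Hartl's programme of linearisation \cite{H}. Two-step nilpotent varieties are described in \cite{GHV}. We know of no published proof of such a correspondence for arbitrary class.

\begin{rk}
Let $Q$ be finite, of class $\le c$ and of order prime to $c!$, and let $\pi$ consist of the primes $\le c$. Induction through $Z(Q)$ shows that $Q$ is $\pi$-divisible. Its roots are iterates of the power maps. So $Q$ has exactly the same derived operations as a nilpotent multioperator ring on the same set.
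\end{rk}

We return to the polynomial quasigroups, now with arbitrary $k,l,m,n$.

\begin{cy}\label{cAny}
Let the primes from $\pi$ be invertible in $R$, and let $\circ$ be any operation {\rm(\ref{eCirc})}. There is a polynomial $\vp(x)=x+(\text{terms of degree}\ge2)$ with the following property. Put $a*b=\vp(\vp^{-1}a\circ\vp^{-1}b)$. On every $R$-algebra $A$ of class $\le c$, the quasigroup $(A,*)\cong Q(A)$ with its roots has the same derived operations as the addition, the scalars from $\Lambda$ and the components of $*$.
\end{cy}

\begin{proof}
Apply Lemma \ref{lCan}(a) to the loop product associated with $\circ$ in the free nilpotent $R$-algebra of class $c$ and countable rank. Then the loop product associated with $*$ is canonical. The components of this product, of $*$ and of its divisions make $A$ a member of $\cM$, whose $\Omega$-loop is that of $(A,*)$. By the iteration of Subsection \ref{ssPol}, all these components are derived from the addition, $\Lambda$ and the components of $*$. Theorem \ref{tMal} finishes the proof.
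\end{proof}

\begin{ex}\label{eWr}
No prime $p\le c$ can be dropped from $\pi$. Without $p$-th roots, there may be no derived abelian group operation at all.

Let $G$ be the group of the maps $w\mapsto(1+t)^iw+v$ of $\F_p[t]/(t^p)$, that is, the wreath product of two groups of order $p$. It embeds in $Q(A)$, where $A$ is the algebra of strictly upper triangular matrices of size $p+1$ over $\F_p$ and $a\circ b=a+b+ab$. So $G$ has class $\le p$. For every other prime, roots in $G$ exist and are powers.

If $i\not\equiv0\pmod p$, the $p$-th power of the above map is the translation by $t^{p-1}v$. Therefore the equation $x^p=1$ has $p^p+(p-1)p^{p-1}=p^{p-1}(2p-1)$ solutions in $G$.

Suppose that a group word $x\oplus y$ is an abelian group operation on $G$. Its neutral element is $1$, since $1\oplus1=1$. Hence $\oplus$ coincides with the product on each cyclic subgroup. The solutions of $x^p=1$ then form a subgroup of $(G,\oplus)$. This is impossible, because $2p-1$ does not divide $|G|=p^{p+1}$.
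\end{ex}

\begin{thebibliography}{GHV}

\bibitem[AM]{AM} Aichinger, E.; Mudrinski, N., \textit{Some applications of higher commutators in Mal'cev algebras}. Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem[Ak]{Ak} Akivis, M. A., \textit{The canonical expansions of the equations of a local analytic quasigroup}. Dokl. Akad. Nauk SSSR \textbf{188} (1969), 967--970.

\bibitem[BO]{BO} Bahturin, Yu.; Olshanskii, A., \textit{Nilpotent algebras, implicit function theorem, and polynomial quasigroups}. arXiv:2208.09527.

\bibitem[GHV]{GHV} Geenis, L.; Hartl, M.; Van der Linden, T., \textit{Two-step nilpotent varieties as categories of modules over a square ring}. arXiv:2611.09465.

\bibitem[H]{H} Hartl, M., \textit{Linearisation of algebraic structures via functor calculus}. Lecture slides, Combinatorial and Toric Homotopy, Singapore, August 2015.

\bibitem[L1]{L1} Lazard, M., \textit{Sur les groupes nilpotents et les anneaux de Lie}. Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

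\bibitem[L2]{L2} Lazard, M., \textit{Lois de groupes et analyseurs}. Ann. Sci. \'Ecole Norm. Sup. \textbf{72} (1955), 299--400.

\bibitem[LT]{LT} Lubin, J.; Tate, J., \textit{Formal complex multiplication in local fields}. Ann. of Math. \textbf{81} (1965), 380--387.

\bibitem[M]{M} Malcev, A. I., \textit{Torsion-free nilpotent groups}. Izv. Akad. Nauk SSSR, Ser. Mat. \textbf{13} (1949), 201--212.

\bibitem[MPS]{MPS} Mostovoy, J.; P\'erez-Izquierdo, J. M.; Shestakov, I. P., \textit{Nilpotent Sabinin algebras}. arXiv:1312.2223.

\bibitem[N]{N} Neumann, H., Varieties of groups. Springer, Berlin, 1967.

\bibitem[Op]{Op} Opr\v sal, J., \textit{A relational description of higher commutators in Mal'cev varieties}. Algebra Universalis \textbf{76} (2016), 367--383.

\bibitem[SS]{SS} Semani\v sinov\'a, \v Z.; Stanovsk\'y, D., \textit{Three concepts of nilpotence in loops}. arXiv:2207.13490.

\end{thebibliography}
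\end{document}
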